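\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\GL}{\operatorname{GL}}

\title{Isotrivial families of divisors on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective hypersurface of general type, of dimension $n\geq 4$ and degree $d$. The isotrivial locus of a very ample linear system on $X$ is the locus covered by curves parametrising smooth, mutually isomorphic divisors. We prove that it has dimension at most $n$, with equality only for the system $|\cO_X(d)|$ on the Fermat hypersurface. The isotrivial locus of $|\cO_X(e)|$ has dimension at most $1$ for $e=1,2$, and it is empty for every other $e\neq d$. This answers, for these varieties, a question of Bricalli and Pirola. Moreover, for most multidegrees, we show that every isotrivial locus on a smooth complete intersection of general type has dimension at most $1$.
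\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the set of smooth divisors that can move in a linear system without changing their isomorphism class.

A linear system has \emph{maximal variation} if its general member is isomorphic to only finitely many others. Harris, Mazur and Pandharipande \cite{HMP} asked whether the linear sections of a smooth hypersurface always vary maximally. For hyperplane sections in large degree this was proved by Patel, Riedl and Tseng \cite{PRT}; see \cite{Bea,BMMN} for later developments. Bricalli and Pirola \cite{BP} established maximal variation for every very ample linear system on an $n$-fold with $p_g>0$ and $h^{n-1,0}=0$. This class contains the complete intersections of general type of dimension at least $2$.

These results concern the general member of the system. In \cite[Section 5, Question (1)]{BP}, Bricalli and Pirola ask for an upper bound on the dimension of the set of exceptions, which they expect to be small.

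\begin{defn}
Let $L$ be a very ample line bundle on a smooth projective variety $X$, and let $U\subset |L|$ be the open set of smooth divisors. An irreducible curve in $U$ is \emph{isotrivial} if the divisors it parametrises are isomorphic to each other. The \emph{isotrivial locus} $\cI(X,L)$ is the closure in $|L|$ of the union of the isotrivial curves. We write $\cI_e(X)$ for $\cI(X,\cO_X(e))$.
\end{defn}

Maximal variation is the inequality $\dim\cI(X,L)<\dim|L|$. Much more is known when $X$ is itself general. By a theorem of Schoen \cite{Sch}, a very general hypersurface of general type is not dominated by a product, so its isotrivial loci are empty. Chen and Gounelas \cite{CG} study isotrivial smooth curves on surfaces, mainly of Picard rank one. Faro and Gounelas \cite{FG} study the ramification of the moduli map at all smooth hyperplane sections of a general hypersurface.

Our main result is the optimal bound for \emph{every} smooth hypersurface of general type of dimension at least $4$, and for every polarisation. Recall that the very ample line bundles on such a hypersurface are the $\cO_X(e)$ with $e\geq1$.

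\begin{thm}\label{thm:main}
Let $X\subset\bP^{n+1}$ be a smooth hypersurface of dimension $n\geq4$ and degree $d\geq n+3$. Then:
\begin{enumerate}
\item $\dim\cI_1(X)\leq1$ and $\dim \cI_2(X)\leq 1$;
\item $\cI_e(X)$ is empty if $e\geq3$ and $e\neq d$;
\item $\dim\cI_d(X)\leq n$, with equality if and only if $X$ is projectively equivalent to the Fermat hypersurface.
\end{enumerate}
\end{thm}

Thus the expectation of \cite{BP} is correct for these varieties, although no bound independent of $n$ is possible. In higher codimension, an absolute bound does hold for most multidegrees.

\begin{thm}\label{thm:ci}
Let $X$ be a smooth complete intersection of general type, of dimension $n\geq3$ and multidegree $d_1\geq\ldots\geq d_c\geq2$. Then $\dim\cI_e(X)\leq1$ for $e\leq\sum_{i}(d_i-1)-3$, and $\cI_e(X)$ is empty for $e>d_1$. In particular, if $\sum_{i\geq2}(d_i-1)\geq4$, then $\dim\cI(X,L)\leq1$ for every very ample $L$.
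\end{thm}

To prove Theorem \ref{thm:ci}, we differentiate the velocity of an isotrivial family along the divisors through a fixed point. This is the mechanism of the Grauert--M\"ulich theorem \cite[Chapter II.2]{OSS}, which was applied to maximal variation in \cite{PRT}. It yields a criterion valid for any variety with ample canonical bundle (Theorem \ref{thm:bivector}).

For the last two parts of Theorem \ref{thm:main} we follow an isotrivial family to the points where it degenerates. There we use weights, as in the proof of the Hilbert--Mumford criterion \cite[Chapter 2]{MFK}. When $e=d$, the problem is one about pencils of projectively equivalent hypersurfaces. Wang \cite{Wan} showed that a general hypersurface lies in no such pencil. We need the following statement about arbitrary ones.

\begin{thm}\label{thm:pencil}
Consider a pencil of hypersurfaces of degree $d\geq5$ in $\bP^{n+1}$, $n\geq1$, whose base scheme is smooth of codimension $2$ and whose general members are projectively equivalent. Then it has at most $n+2$ singular members. If equality holds, then in suitable coordinates all its members have the form $\sum_i a_ix_i^d=0$.
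\end{thm}

\medskip
\textbf{Plan of the paper.} Section \ref{sec:prelim} collects the facts we need on isotrivial families, twisted forms and weights. Section \ref{sec:velocity} contains the general criterion and the proof of Theorem \ref{thm:ci}. In Section \ref{sec:locus} we treat first the divisors of degree smaller than $d$, and then those of degree $d$, proving Theorems \ref{thm:pencil} and \ref{thm:main}. The cases left open are listed in Remark \ref{rmk:open}.

\medskip
\textbf{Notation.} We work over $\bC$. For hypersurfaces in $\bP^{n+1}$ we put $N=n+2$, and $S_k$ denotes the space of forms of degree $k$ in $x_1,\ldots,x_N$. A form is called smooth if its partial derivatives have no common zero in $\bP^{N-1}$. For a vector $p\in\bC^N$, we write $\partial_p$ for the derivative in the direction $p$. The smooth completion of a smooth curve $B$ is denoted by $\overline B$.

\section{Preliminaries}\label{sec:prelim}

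\subsection{Isotrivial families}\label{subsec:iso}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $K_X$ ample, and let $L$ be very ample. The members of $U$ are connected and canonically polarised, so there is a morphism $\mu$ from $U$ to their coarse moduli space \cite{Vie}. The isotrivial curves are the curves contracted by $\mu$. By semicontinuity of fibre dimension, their union is closed in $U$. A general point of an irreducible component $Z$ of $\cI(X,L)$ lies on no other component, so it lies on an isotrivial curve contained in $Z$.

\begin{lem}\label{lem:trivial}
Let $Y$ be a member of an isotrivial curve $B_0\subset U$. There are a smooth connected pointed curve $(B,b_0)$ dominating $B_0$ and a morphism $\varphi\colon Y\times B\to X$ with the following properties: $\varphi(\cdot,b_0)$ is the inclusion, and each $\varphi(\cdot,b)$ is an isomorphism onto the divisor corresponding to $b$.

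Assume moreover that $X\subset\bP^{n+c}$ is a nondegenerate complete intersection, that $n\geq3$, and that $L=\cO_X(e)$ with $e\geq2$. Then we can take $\varphi(y,b)=g_b(y)$ for a morphism $g\colon B\to\GL_{n+c+1}$ with $g_{b_0}=\mathrm{id}$.
\end{lem}
\begin{proof}
The scheme of isomorphisms between $Y$ and the fibres of the family is finite and surjective over $B_0$. Let $B$ be the normalisation of a dominant component, and let $b_0$ be a point over $Y$. Composing with an automorphism of $Y$ gives the first claim.

In the second situation, $H^1(Y,\cO_Y)=0$. Hence the pullback of $\cO_X(1)$ by $\varphi(\cdot,b)$ is isomorphic to $\cO_Y(1)$ for all $b$. Since $Y$ is nondegenerate and linearly normal, $\varphi$ is induced by a family of projectivities. This family lifts to $\GL_{n+c+1}$ near $b_0$.
\end{proof}

We will use the theorems of de Franchis and Severi in the following form.

\begin{thm}[see \cite{Sam}]\label{thm:dF}
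Let $B$ be a smooth projective curve. Up to isomorphism of the target, there are only finitely many nonconstant morphisms from $B$ to smooth projective curves of genus at least $2$. For a fixed such target, there are only finitely many nonconstant morphisms.
\end{thm}

\subsection{Twisted forms}
The next vanishing is well known. We include the argument because we need the borderline case $j=q$.

\begin{lem}\label{lem:forms}
Let $Y$ be a smooth complete intersection. If $0<q<\dim Y$ and $j\leq q$, then $H^0(Y,\Omega^q_Y(j))=0$.
\end{lem}
\begin{proof}
A section gives a $q$-form $\omega$ on the punctured affine cone over $Y$. It is homogeneous of degree $j$ and satisfies $\iota_E\omega=0$, where $E$ is the Euler field. The cone is a complete intersection with at most an isolated singularity, so its module of K\"ahler $q$-forms has depth at least $\dim Y+1-q\geq2$ at the vertex \cite[Section 1]{Gre}. Hence $\omega$ is the restriction of a polynomial $q$-form of degree $j$. It is zero if $j<q$. If $j=q$ it has constant coefficients, and then $q\omega=\mathrm d\iota_E\omega+\iota_E\mathrm d\omega=0$.
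\end{proof}

\subsection{Weights}\label{subsec:weights}
Recall that a smooth form $F\in S_d$ with $d\geq3$ has finite stabiliser in $\GL_N$. The discriminant vanishes exactly on the forms that are not smooth, and it satisfies
\begin{equation}\label{eq:disc}
\Disc(F\circ g)=(\det g)^{d(d-1)^{N-1}}\Disc(F).
\end{equation}
Given integers $w_1\geq\ldots\geq w_N$, the \emph{weight} of a monomial $x^\alpha$ is $\sum_i\alpha_iw_i$.

\begin{lem}\label{lem:monomials}
Let $Q\in S_k$ with $k\geq2$.
\begin{enumerate}
\item[(a)] If $Q$ is smooth, then for $1\leq j\leq N$ it contains a monomial of weight at least $(k-1)w_j+w_{N+1-j}$.
\item[(b)] If $\{Q=0\}$ has at most isolated singularities, then for $1\leq j\leq N-1$ the form $Q$ contains a monomial of weight at most $w_j+(k-1)w_{N-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) On the $\bP^{j-1}$ with coordinates $x_1,\ldots,x_j$, the last $j-1$ partial derivatives of $Q$ have a common zero. So some $\partial_lQ$ with $l\leq N+1-j$ does not vanish identically there.

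(b) On the $\bP^j$ with coordinates $x_{N-j},\ldots,x_N$, the first $j-1$ partial derivatives vanish on a curve. So some $\partial_lQ$ with $l\geq j$ does not vanish identically there.
\end{proof}

Put $R=\bC[[t]]$ and $K=\bC((t))$. We extend the valuation $\ord$ to an algebraic closure $\overline K$. For a form with coefficients in $R$, a bar denotes its reduction modulo $t$. Every $g\in\GL_N(K)$ has a Smith normal form
$$g=k_1\cdot\operatorname{diag}(t^{-w_1},\ldots,t^{-w_N})\cdot k_2,\qquad k_1,k_2\in\GL_N(R),\quad w_1\geq\ldots\geq w_N.$$
We call the $w_i$ the \emph{weights} of $g$. We have $\ord\det g=-\sum_iw_i$, and the smallest order of an entry of $g$ is $-w_1$.

Let $F\in S_d$ be smooth, and put $P=F\circ k_1$. Then $\overline P$ is smooth. To write a form in \emph{adapted coordinates} means to compose it with $k_2^{-1}$. This preserves integrality, and it changes the reduction by a linear substitution. In adapted coordinates, $F\circ g$ becomes
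$$P(t^{-w}x):=P(t^{-w_1}x_1,\ldots,t^{-w_N}x_N).$$
Comparing coefficients gives the following.

\begin{lem}\label{lem:weights}
Assume that $t^h(F\circ g)$ has coefficients in $R$. Then all monomials of $\overline P$ have weight at most $h$. In adapted coordinates, all monomials of the reduction of $t^h(F\circ g)$ have weight at least $h$. In particular, by Lemma \ref{lem:monomials}(a),
$$(d-1)w_j+w_{N+1-j}\leq h\qquad\text{for } 1\leq j\leq N.$$
\end{lem}

\section{The velocity of an isotrivial family}\label{sec:velocity}
The velocity of an isotrivial family through $Y$ is a nonzero section of $T_X|_Y$. This is the basis of the usual infinitesimal criterion for maximal variation (see \cite{Bea}). We show that an isotrivial locus of dimension at least $2$ also produces a twisted bivector.

\begin{thm}\label{thm:bivector}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $K_X$ ample, and let $L$ be very ample. If $Z$ is an irreducible component of $\cI(X,L)$ of dimension $m\geq2$, then for general $Y\in Z$
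$$H^0\big(Y,(\textstyle\bigwedge^2T_X\otimes L)|_Y\big)\neq0.$$
\end{thm}
\begin{proof}
Assume the contrary. By semicontinuity, the group vanishes on a dense open subset of $Z$.

\medskip
\textbf{The velocity field.} Since $\mu|_Z$ has fibres of positive dimension, there is a dominant rational map $Z\dashrightarrow\bC^{m-1}$ whose general fibre is a union of isotrivial curves. So a general point of $Z$ has an analytic neighbourhood $\Delta$, with coordinates $\tau_1,\ldots,\tau_m$, in which the $\tau_1$-lines are open pieces of isotrivial curves. Let $\cY\subset\Delta\times X$ be the family of the divisors $Y_\tau$, and let $f\colon\cY\to X$ be the projection.

The Kodaira--Spencer class of $\partial/\partial\tau_1$ vanishes on every fibre. By cohomology and base change, which applies near a general point of $Z$, this vector field lifts to $\cY$. The lift is unique on each fibre, because $H^0(Y_\tau,T_{Y_\tau})=0$. Its trajectories are therefore the arcs $b\mapsto\varphi(y,b)$ of Lemma \ref{lem:trivial}. Let $v\in H^0(\cY,f^*T_X)$ be the image of the lift under $\mathrm df$.

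Choose equations $s(\tau)\in H^0(X,L)$ for the divisors $Y_\tau$, and put $s_i=\partial s/\partial\tau_i$. The section $s_1$ is not a multiple of $s$. Along $Y_\tau$ we have $\mathrm ds(v)=-s_1$. So $v$ is transverse to $Y_\tau$ on the dense open set where $s_1\neq0$.

\medskip
\textbf{The direction of $v$ depends only on the point of $X$.} For $i=2,\ldots,m$, put
$$D_i=s_1\frac{\partial}{\partial\tau_i}-s_i\frac{\partial}{\partial\tau_1}.$$
These are global sections of $T_\cY\otimes f^*L$, and they are killed by $\mathrm df$. Where $s_1\neq0$, the map $f$ is a submersion and the $D_i$ span its relative tangent bundle. The $D_i$ annihilate the transition functions of $f^*T_X$, so $D_iv$ is a well defined global section of $f^*(T_X\otimes L)$. By our assumption, $v\wedge D_iv=0$ for all $i$.

It follows that, near a point of $\cY$ with $s_1\neq0$, the line spanned by $v$ is constant along the fibres of $f$. It defines a foliation $\cF$ by curves on an analytic open set $\Omega\subset X$. After shrinking $\Omega$ and $\Delta$, we may assume that $\Omega$ is a foliation chart, that each $Y_\tau$ meets each plaque transversally in one point, and that $v$ is tangent to $\cF$ on all of $f^{-1}(\Omega)$.

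\medskip
\textbf{The foliation determines the family.} Take two members $Y$ and $Y'$ of $\Delta$. Apply Lemma \ref{lem:trivial} to the isotrivial curves containing the $\tau_1$-lines through them. We get $\varphi\colon Y\times B\to X$ and $\varphi'\colon Y'\times B'\to X$, with base points $b_0$ and $b_0'$.

For $y\in Y\cap\Omega$, let $y'$ be the point of $Y'$ on the same plaque. The maps $\varphi(y,\cdot)$ and $\varphi'(y',\cdot)$ both parametrise open pieces of this plaque. Their images therefore have the same Zariski closure. Let $C_y$ be its normalisation, so that we have surjections
\begin{equation}\label{eq:span}
\overline B\longrightarrow C_y\longleftarrow\overline{B'}.
\end{equation}

Since $X$ is of general type, its rational and elliptic curves lie in countably many proper subvarieties. Hence $C_y$ has genus at least $2$ for $y$ outside a meagre subset of $Y\cap\Omega$. For these $y$, Theorem \ref{thm:dF} leaves only finitely many possibilities for the diagram \eqref{eq:span}. For each of them, choose a point $b\in\overline B$ with the same image as $b'_0$. Then $y'=\varphi(y,b)$, where $\varphi(y,\cdot)$ is extended to $\overline B$. By Baire's theorem, a single point $b$ works for a non-meagre set of points $y$.

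The rational map $\varphi\colon Y\times\overline B\dashrightarrow X$ is defined on a dense open subset of $Y\times\{b\}$. The image of this subset is irreducible, has dimension at most $n-1$, and contains a Zariski dense subset of $Y'$. Its closure is therefore $Y'$.

Now fix $Y$ and let $Y'$ vary. As $\overline B\smallsetminus B$ is finite, all but finitely many points of $\Delta$ lie on the isotrivial curve through $Y$. This contradicts $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
We have $K_X=\cO_X(\kappa)$, where $\kappa=\sum_i(d_i-1)-n-1>0$. Hence $\bigwedge^2T_X(e)\cong\Omega_X^{n-2}(e-\kappa)$. For a smooth $Y\in|\cO_X(e)|$, the conormal sequence gives
$$0\to\Omega_Y^{n-3}(-\kappa)\to\Omega_X^{n-2}(e-\kappa)|_Y\to\Omega_Y^{n-2}(e-\kappa)\to0.$$
The term on the left has no sections: this is clear for $n=3$, and it follows from Lemma \ref{lem:forms} for $n>3$. If $e\leq\sum_i(d_i-1)-3$, then $e-\kappa\leq n-2$, and the same lemma applies to the term on the right. Theorem \ref{thm:bivector} now gives $\dim\cI_e(X)\leq1$.

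Suppose that $e>d_1$ and that $Y$ lies on an isotrivial curve. Take $g$ as in Lemma \ref{lem:trivial}. The ideals of $X$ and $Y$ agree in degrees at most $d_1$, so the inclusion $g_b(Y)\subset X$ forces $g_b(X)=X$. Since $X$ has finitely many automorphisms, the divisor $g_b(Y)$ does not move. This is a contradiction.

Finally, if $\sum_{i\geq2}(d_i-1)\geq4$, then $d_1\leq\sum_i(d_i-1)-3$, and the two ranges cover all $e\geq1$. By the Lefschetz theorem, these are all the very ample line bundles on $X$.
\end{proof}

\begin{exa}
The bound in Theorem \ref{thm:ci} is attained in every codimension. Choose distinct numbers $\lambda_0,\ldots,\lambda_{n+c}$, and let $X\subset\bP^{n+c}$ be defined by $\sum_j\lambda_j^ix_j^d=0$ for $0\leq i<c$. For $u$ different from all the $\lambda_j$, let $Y_u\subset X$ be the divisor $\sum_jx_j^d/(\lambda_j-u)=0$. Rescale the coordinates so that $x_j^d$ is multiplied by $\lambda_j-u$. This identifies $Y_u$ with the smooth variety defined by $\sum_j\lambda_j^ix_j^d=0$ for $0\leq i\leq c$, which does not depend on $u$.
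\end{exa}

\section{The isotrivial locus of a hypersurface}\label{sec:locus}

\subsection{Divisors of degree smaller than $d$}
The following argument attaches to an isotrivial curve a nonzero rational function which has a zero but no pole.

\begin{prop}\label{prop:empty}
Let $X=\{F=0\}$ be as in Theorem \ref{thm:main}. If $3\leq e<d$, then $\cI_e(X)$ is empty.
\end{prop}
\begin{proof}
Notice that $N\geq6$ and $d\geq7$. Suppose that $Y=\{F=G=0\}$, with $G\in S_e$, lies on an isotrivial curve. Since $Y$ is smooth, the singular locus of $\{G=0\}$ does not meet $X$. It is therefore finite.

Take $g\colon B\to\GL_N$ as in Lemma \ref{lem:trivial}. The form $F\circ g_b$ vanishes on $Y$, so it equals $c_bF+Ga_b$ for unique $c_b\in\bC$ and $a_b\in S_{d-e}$. It is irreducible, so $c_b\neq0$. After passing to a finite cover of $B$ and rescaling $g$, we may assume that
$$F\circ g=F+Ga.$$
The map $a\colon B\to S_{d-e}$ is not constant, because $F$ has finite stabiliser. Hence it has a pole on $\overline B$. By \eqref{eq:disc}, the function $\det g$ is regular at every point of $\overline B$ where $a$ is regular. We will show that \emph{$\det g$ vanishes at every pole of $a$}. It is then a regular function on $\overline B$ with a zero, hence identically zero, which is absurd.

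Let $t$ be a local parameter at a pole of $a$, of order $h>0$, and let $w_1\geq\ldots\geq w_N$ be the weights of $g$. We must prove that $\sum_iw_i<0$. From now on $F$, $G$ and $a$ are written in adapted coordinates, so that
\begin{equation}\label{eq:basic}
P(t^{-w}x)=F(x)+G(x)a(x).
\end{equation}
Here $P$, $F$ and $G$ have coefficients in $R$, the form $\overline P$ is smooth, and $\{\overline G=0\}$ has at most isolated singularities.

\medskip
\textbf{The leading term.} The reduction of $t^hP(t^{-w}x)$ is $\overline G\cdot\overline{t^ha}\neq0$. By Lemma \ref{lem:weights}, its monomials have weight at least $h$, and $h\geq(d-1)w_1+w_N$. Since $h>0$, we have $w_1>0$.

The lowest weight of a product of forms is the sum of the lowest weights of the factors. Lemma \ref{lem:monomials}(b), applied to $\overline G$ with $j=2$, therefore gives
$$(d-1)w_1+w_N\leq w_2+(e-1)w_{N-2}+(d-e)w_1.$$
This says that $(e-1)(w_1-w_{N-2})\leq w_2-w_N$. As $e\geq3$, we obtain
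\begin{equation}\label{eq:first}
w_1\leq w_{N-2}+\tfrac12(w_2-w_N).
\end{equation}

\medskip
\textbf{The points where $G$ and $a$ vanish.} Let $x\in\overline K{}^N$ satisfy $G(x)=a(x)=0$ and $\min_i\ord x_i=0$. Differentiating \eqref{eq:basic} at $x$, we get $(\partial_iP)(t^{-w}x)=t^{w_i}\partial_iF(x)$. Since $\overline P$ is smooth, every nonzero vector $y$ satisfies $\min_i\ord\partial_iP(y)=(d-1)\min_i\ord y_i$. Hence
\begin{equation}\label{eq:val}
(d-1)\min_i\big(\ord x_i-w_i\big)=\min_i\big(w_i+\ord\partial_iF(x)\big).
\end{equation}

Let $3\leq j\leq N$. We can choose $x$ so that, in addition, $x_i=0$ for $i>j$ and $\partial_iF(x)=0$ for $i>N+3-j$. Indeed, we are imposing $j-1$ equations in all on $\bP^{j-1}$. The left side of \eqref{eq:val} is then at most $-(d-1)w_j$, and the right side is at least $w_{N+3-j}$. Thus
\begin{equation}\label{eq:second}
(d-1)w_j+w_{N+3-j}\leq0\qquad\text{for }3\leq j\leq N.
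\end{equation}

We can also choose $x$ so that $x_1$ or $x_2$ has order $0$. To see this, consider the reductions of the $\overline K$-points of $\{G=a=0\}$. They form a closed subset of $\{\overline G=0\}\subset\bP^{N-1}$ of dimension at least $N-3$. If this subset were contained in $\{x_1=x_2=0\}$, it would be equal to it, and we could write $\overline G=x_1A_1+x_2A_2$. Then $\{\overline G=0\}$ would be singular along $\{x_1=x_2=A_1=A_2=0\}$, which has dimension at least $N-5\geq1$. This is impossible. For such a point $x$, equation \eqref{eq:val} gives
\begin{equation}\label{eq:third}
(d-1)w_2+w_N\leq0.
\end{equation}

\medskip
\textbf{The sum of the weights.} Put $T=w_4+\ldots+w_{N-1}$. Summing \eqref{eq:second} over $4\leq j\leq N-1$ gives $T\leq0$. We claim that $T+w_{N-2}\leq0$ as well. If $N\geq7$, then $w_{N-2}\leq w_5$, so \eqref{eq:second} with $j=5$ shows that $w_{N-2}\leq0$. If $N=6$, the claim reads $2w_4+w_5\leq0$. This is clear when $w_4\leq0$, and otherwise it follows from \eqref{eq:second} with $j=4$.

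Using \eqref{eq:first} and $w_3\leq w_2$, we find
$$\sum_iw_i\leq w_{N-2}+\tfrac12(w_2-w_N)+2w_2+T+w_N\leq\tfrac12(5w_2+w_N).$$
If $w_2>0$, the right side is negative by \eqref{eq:third}, because $d\geq7$. If $w_2\leq0$, it is negative unless $w_2=\ldots=w_N=0$. In that case \eqref{eq:first} would give $w_1\leq0$, whereas $w_1>0$.
\end{proof}

\subsection{Divisors of degree $d$}
We begin by describing the singular members of the pencils in Theorem \ref{thm:pencil}.

\begin{lem}\label{lem:vertex}
Let $F_0$ be a singular member of a pencil as in Theorem \ref{thm:pencil}. Then there are a nonzero vector $p$, representing a point outside the base locus, and a linear form $\ell$, possibly zero, such that
$$\partial_pF_0=\ell^{d-1}\qquad\text{and}\qquad\ell(p)=0.$$
\end{lem}
\begin{proof}
Every member of the pencil is smooth along the base locus. Hence the general member $F$ is smooth. The singular points of $F_0$ lie outside $\{F=0\}$, so they are finite in number.

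The generic member $F_0+uF$ lies in the $\GL_N$-orbit of $F$. Every finite extension of $\bC((u))$ is obtained by extracting a root of $u$. Hence there are $r\geq1$ and $g\in\GL_N(K)$ with $F\circ g=F_0+t^rF$. We apply Lemma \ref{lem:weights} with $h=0$. After a linear change of coordinates, all monomials of $F_0$ have weight at least $0$, and
\begin{equation}\label{eq:sing}
(d-1)w_j+w_{N+1-j}\leq0\qquad\text{for all }j.
\end{equation}
The weights are not all zero, since otherwise $F_0=\overline P$ would be smooth. By \eqref{eq:sing}, it follows that $w_N<0$.

Consider a monomial of $F_0$ which is divisible by a variable of weight $w_N$. Its weight is at most $w_N+(d-1)w_1\leq0$. So equality holds, and its other $d-1$ factors all have weight $w_1>0$. In particular, $F_0$ is singular along the linear space spanned by the coordinate points of weight $w_N$. This space must be a single point. Thus $w_{N-1}>w_N$, and $p=(0,\ldots,0,1)$ is a singular point of $F_0$, hence not a base point.

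If $\partial_pF_0=0$, we take $\ell=0$. Otherwise $(d-1)w_1=-w_N>-w_{N-1}\geq(d-1)w_2$. Then $x_1$ is the only variable of weight $w_1$, and $\partial_pF_0$ is a multiple of $x_1^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Write the pencil as $F_u=G+uF$, with $F$ a general member. Let $F_{u_1},\ldots,F_{u_k}$ be the singular members, and let $p_i$ and $\ell_i$ be given by Lemma \ref{lem:vertex}.

We first show that each $\ell_i$ is nonzero on at most one of the $p_j$. For distinct indices $i,j,l$, there is a relation $\alpha F_{u_i}+\beta F_{u_j}+\gamma F_{u_l}=0$ with $\alpha\beta\gamma\neq0$. Applying $\partial_{p_i}\partial_{p_j}\partial_{p_l}$ to it, we get
$$\alpha\,\ell_i(p_j)\ell_i(p_l)\,\ell_i^{d-3}+\beta\,\ell_j(p_i)\ell_j(p_l)\,\ell_j^{d-3}+\gamma\,\ell_l(p_i)\ell_l(p_j)\,\ell_l^{d-3}=0.$$
The linear forms that occur with a nonzero coefficient are pairwise non-proportional: for instance, if the first two occur, then $\ell_i(p_j)\neq0=\ell_j(p_j)$. Since $d-3\geq2$, their powers are linearly independent. So all three coefficients vanish, as required.

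Next, we show that $p_1,\ldots,p_k$ are linearly independent. Suppose that $\sum_{j\in J}c_jp_j=0$, with $J$ nonempty and all $c_j\neq0$. Applying $\ell_i$ and using the previous step, we get $\ell_i(p_j)=0$ for all $i$ and all $j\in J$. For distinct $i,j\in J$, the operator $\partial_{p_i}\partial_{p_j}$ therefore kills both $F_{u_i}$ and $F_{u_j}$, and so it kills $F$. The relation among the $p_j$ now gives $\partial_{p_i}^2F=0$ for $i\in J$. This is impossible, because $F$ is smooth. Hence $k\leq N=n+2$.

Finally, assume that $k=N$, and take the $p_i$ as coordinate vectors. Each $\ell_i$ is then a multiple of a single variable, different from $x_i$. Consider a monomial whose coefficient $c(u)$ in $F_u$ is not identically zero. For each variable $x_i$ dividing it, either $c(u_i)=0$, or the monomial is $x_ix_j^{d-1}$ for some $j\neq i$. Each of these alternatives holds for at most one $i$, since $c$ has degree at most $1$ in $u$. It follows that
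$$F_u=\sum_{j=1}^N(u-u_j)\,x_j^{d-1}m_j$$
for some linear forms $m_j$. The variable $x_j$ occurs in $m_j$, because $p_j$ is not a base point.

For general $u$, the pencil is tangent at $F_u$ to the orbit of $F_u$. So there is a linear vector field $\xi$ with $\xi F_u=F=\sum_jx_j^{d-1}m_j$. The form $\xi(x_j^{d-1}m_j)$ is divisible by $x_j^{d-2}$. As $2(d-2)>d$, terms with different indices $j$ have no monomial in common. Thus
$$(u-u_j)\,\xi(x_j^{d-1}m_j)=x_j^{d-1}m_j\qquad\text{for all }j.$$
The irreducible factors of an eigenvector of $\xi$ are eigenvectors, so all the $x_j$ and $m_j$ are eigenvectors. Since $x_j$ occurs in $m_j$, these two forms have the same eigenvalue, namely $1/(d(u-u_j))$. These $N$ numbers are distinct. Hence $m_j$ is a multiple of $x_j$, and the pencil is diagonal.
\end{proof}

To pass from the number of singular members to the dimension of $\cI_d(X)$, we need to know that the orbit of a smooth form contains no affine line.

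\begin{lem}\label{lem:line}
Let $F\in S_d$ be smooth, with $d\geq4$, and let $G\in S_d$. If $F+uG$ lies in the $\GL_N$-orbit of $F$ for every $u\in\bC$, then $G=0$.
\end{lem}
\begin{proof}
The map from $\GL_N$ to the orbit is finite and \'etale, and the affine line is simply connected. So there is $g\in\GL_N(\bC[u])$ with $F\circ g=F+uG$. Let $w_i$ be the weights of $g$ with respect to $t=1/u$. The determinant of $g$ is constant, so $\sum_iw_i=0$.

If $G\neq0$, then $g$ is not constant, and $w_1\geq1$. Lemma \ref{lem:weights} with $h=1$ shows that
$$w_{N+1-j}\leq1-(d-1)w_j<-w_j$$
whenever $w_j\geq1$. Summing over these indices $j$ gives $\sum_iw_i<0$, a contradiction.
\end{proof}

\begin{exa}\label{ex:fermat}
Let $X$ be the Fermat hypersurface $\sum_ix_i^d=0$. For distinct $a_1,\ldots,a_N$, the divisor $Y_a\subset X$ defined by $\sum_ia_ix_i^d=0$ is smooth. It determines $a$ up to the transformations $a_i\mapsto\alpha a_i+\beta$. These divisors therefore form a family of dimension $N-2=n$.

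Put $a_i(u)=a_i/(1+ua_i)$. Rescaling the coordinates so that $x_i^d$ is multiplied by $1+ua_i$ identifies $Y_{a(u)}$ with $Y_a$. The divisors $Y_{a(u)}$ move, because a M\"obius transformation is determined by three of its values. Hence $\dim\cI_d(X)\geq n$.

The smooth sections of $X$ by the hyperplanes $x_1=ux_2$ are all Fermat hypersurfaces. So we also have $\dim\cI_1(X)\geq1$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $d\geq7$, Theorem \ref{thm:ci} gives part (1), and also part (2) for $e>d$. Proposition \ref{prop:empty} gives the rest of part (2).

For part (3), let $Z$ be an irreducible component of $\cI_d(X)\subset\bP(S_d/\bC F)$, where $X=\{F=0\}$. Let $\widehat Z\subset S_d$ be the closure of its preimage. This is an irreducible cone of dimension $\dim Z+2$.

For general $G\in\widehat Z$, the divisor $Y=\{F=G=0\}$ is smooth and lies on an isotrivial curve. With $g$ as in Lemma \ref{lem:trivial}, the forms $F\circ g_b$ vanish on $Y$, so they belong to the pencil spanned by $F$ and $G$. They are not all proportional to $F$, because $X$ has finitely many automorphisms. The general member of the pencil is therefore projectively equivalent to $X$. By Theorem \ref{thm:pencil}, the number $k$ of its singular members is at most $N$.

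By continuity, $F+uG$ lies in the closure of the orbit of $F$ for all $G\in\widehat Z$ and all $u\in\bC$. The orbits of smooth forms all have the same dimension, so a smooth form in this closure lies in the orbit itself.

Consider the morphism $\Phi$ from $\widehat Z$ to the space of monic polynomials in $u$ of degree $D=\deg\Disc$, given by
$$\Phi(G)=\Disc(G+uF)/\Disc(F).$$
The general polynomial in its image has $k$ distinct roots, so the image has dimension at most $k$. If $\Phi(G)=u^D$, then $F+uG$ is smooth for all $u\in\bC$, and Lemma \ref{lem:line} gives $G=0$. So the fibre of $\Phi$ through $0\in\widehat Z$ is a single point, and $\Phi$ is generically finite onto its image. We conclude that
$$\dim Z+2\leq k\leq n+2.$$

If $\dim Z=n$, then $k=n+2$, and $F$ is diagonal in suitable coordinates by Theorem \ref{thm:pencil}. The converse is Example \ref{ex:fermat}.
\end{proof}

Viehweg and Zuo \cite{VZ} proved that the base of a family of canonically polarised manifolds is Brody hyperbolic if the moduli map is quasi-finite. Part (2) of Theorem \ref{thm:main} thus has the following consequence.

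\begin{cor}
Let $X$ be as in Theorem \ref{thm:main}, and let $e\geq3$ with $e\neq d$. Then every smooth member of $|\cO_X(e)|$ is isomorphic to only finitely many others, and the open set of smooth members is Brody hyperbolic.
\end{cor}

\begin{rmk}\label{rmk:open}
By Example \ref{ex:fermat}, the bounds in Theorem \ref{thm:main} are attained for $e=1$ and $e=d$. We do not know whether $\cI_2(X)$ can be nonempty. The question of Bricalli and Pirola also remains open for the complete intersections not covered above and for arbitrary varieties. When $K_X$ is ample, Theorem \ref{thm:bivector} reduces it to the linear systems in which some smooth member $Y$ carries a nonzero section of $(\bigwedge^2T_X\otimes L)|_Y$.
\end{rmk}

\end{document}
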